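\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\vth}{\vartheta}
\newcommand{\vep}{\varepsilon}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\begin{center}\bfseries\boldmath #1\end{center}}
\newcommand{\st}[1]{\par\medskip\textbf{#1}}
\newcommand{\pf}{\par\medskip\emph{Proof.} }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\head{A Short Proof of Selberg's Formulae Connected with Gram's Law}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\textbf{Abstract.} We give a short unconditional proof of
Selberg's formulae for the moments of the deviations from Gram's law,
in the uniform short-interval form due to Korolev and with smaller
constants. The Gaussian law for these deviations is also obtained.
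The proof starts from the explicit formula and Karatsuba's density
theorem. It uses neither Selberg's approximate formula for $S(t)$
nor any mean value theorem over Gram points.}

\head{Introduction}

Let $0<\gamma_1\le\gamma_2\le\ldots$ be the positive ordinates of all
complex zeros of $\zeta(s)$, repeated according to multiplicity, and
let $N(t)$ count those not exceeding $t$. Let $\vth(t)$ be the
continuous branch of
$\arg\bigl(\pi^{-it/2}\Gamma(\frac14+\frac{it}{2})\bigr)$ with
$\vth(0)=0$. We write the Riemann--von Mangoldt formula as
\[
N(t)=\varphi(t)+S(t),\qquad \varphi(t)=\frac{\vth(t)}{\pi}+1,\qquad
S(t)=O(\ln t).
\]

\st{Definition 1.} The \emph{Gram point} $t_n>7$ is given by
$\varphi(t_n)=n$. If $t_{j-1}<\gamma_n\le t_j$, we put
$\Delta_n=j-n$. Equivalently,
$\Delta_n=\lceil\varphi(\gamma_n)\rceil-n$.

\medskip
Gram's law holds for $\gamma_n$ when $\Delta_n=0$. In 1946
A.~Selberg \cite{Sa} announced formulae for the moments of $\Delta_n$
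and conjectured that $|\Delta_n|$ is normally of order
$\sqrt{\ln\ln n}$. M.~A.~Korolev \cite[Theorems 4, 5]{K} proved the
formulae in the following strong form. Let $0<\vep<0.001$,
$N\ge N_0(\vep)$, $M=[N^{27/82+\vep}]$ and $L=\ln\ln N$. Then for all
integers $1\le k\le\sqrt L$,
\begin{gather}
\sum_{N<n\le N+M}\Delta_n^{2k}
=\frac{(2k)!}{k!}\,\frac{ML^k}{(2\pi)^{2k}}
\bigl(1+\theta A_kL^{-1/2}\bigr),\qquad|\theta|\le1,\label{even}\\
\Bigl|\sum_{N<n\le N+M}\Delta_n^{2k-1}\Bigr|\le B_kML^{k-1},\label{odd}
\end{gather}
where $A_k=1.1(e^{21}\vep^{-3/2})^k$ and
$B_k=3.6\,k^k(e^{34}\vep^{-3})^{k-1/2}$. He also found the limiting
distribution and the fractional moments of $\Delta_n$
\cite[Theorems 3, 6]{K}. We prove all four theorems, with
$A_k=2\cdot80^k$ and $B_k=2(2k)^{k-1}$.

The proof in \cite{K} reduces the problem to the moments of $S(t_n)$,
which are quoted from \cite{K10}. Their calculation requires
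Karatsuba's density theorem, Selberg's unconditional approximation to
$S(t)$ \cite{Sb} with its variable abscissa $\sigma_{x,t}$, and the
transfer of Selberg's theory to Gram points. Korolev's second proof
\cite{K12} (see also \cite{K12b}) works with alternating sums and
rests on the same results. V.~Kargin's theorem \cite{Kg} on Gaussian
fluctuations of the ordinates also starts from Selberg's theory. An
earlier approach, due to A.~Fujii, leads to the integrals
$\int S^{2k}\,dS$. As explained in the introduction of \cite{K},
these do not exist in the sense of Stieltjes.

Of the three tools just listed we keep only the density theorem. In
\S1 we repair Fujii's approach by integrating across each jump of
$S(t)$. This takes us from $\Delta_n$ directly to ordinary integrals.
In \S2 we estimate one positive sum over the zeros. In \S3 we show
that this sum majorizes the difference between $S(t)$ and a Dirichlet
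polynomial, and also a primitive of that difference. An integration
by parts then makes the difference negligible, so that none of the
implied constants has to be tracked. The theorems are deduced in \S4.

Several ideas are borrowed. Smoothing $S(t)$ by a kernel with
compactly supported Fourier transform goes back to Selberg and
K.-M.~Tsang \cite{Ts}. Under the Riemann hypothesis, the explicit
formula is applied to $S(t)$ in \cite{GG,CCM}. B.~Rodgers \cite{R1}
used it in place of Selberg's approximation to prove a central limit
theorem for mesoscopic counts of zeros. Closest to our Lemma 5 is his
tail bound \cite[Theorem 1.1]{R2}, proved under the Riemann hypothesis
by K.~Soundararajan's method \cite{So}. From it we take the device of
widening the kernel according to the level. We avoid the hypothesis by
using a kernel whose real part is positive in a whole strip.

\medskip
\textsc{Notations.} The symbols $\vep,N,M,L$ keep the above meaning,
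and $\theta$ is a number with $|\theta|\le1$. Implied constants and
the constants $C,C_1,\ldots$ depend at most on $\vep$. We put
\[
\ell=\ln N,\qquad \sigma=\frac1\pi\sqrt{\frac L2},\qquad T=t_N,\qquad
H=t_{N+M}-t_N,\qquad I=[T,T+H],
\]
so that $T\asymp N/\ell$ and $H\asymp M/\ell$. Further,
$\av F=H^{-1}\int_IF(t)\,dt$ and $\|F\|_r=\av{|F|^r}^{1/r}$.
Expectation is denoted by $\mathbf E$, and $G$ is a standard Gaussian
variable. Sums over $\rho=\frac12+\delta+i\gamma$ run over all
complex zeros of $\zeta(s)$, with multiplicity. We freely use
Mertens' estimates, the bound $N(t+1)-N(t)\ll\ln(t+2)$, and the facts
that $\vth$ is odd, $\vth'(t)=\frac12\ln(|t|+2)+O(1)$ and
$\vth''(t)\ll(1+|t|)^{-1}$.

\head{\S1. The Passage from $\Delta_n$ to $S(t)$}

\textbf{Definition 2.} Choose an integer $n\in(N,N+M]$ and a real
number $\tau\in[0,1]$ uniformly and independently, and set
$Y=\varphi(\gamma_n)-n+\tau$.

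\medskip
By Definition 1, $|Y-\Delta_n|\le1$.

\st{Lemma 1.} \emph{For every continuous function $f$,}
\[
\E f(Y)=\av{f(-S)}+O\Bigl(N^{-1/4}\max_{|x|\le C\ell}|f(x)|\Bigr).
\]

\pf Let $F(x)=\int_0^xf$. Between ordinates, the function
$F(-S(t))=F(\varphi(t)-N(t))$ has derivative $f(-S(t))\varphi'(t)$.
Its jump at an ordinate $\gamma$ is the telescoping sum of
$F(\varphi(\gamma)-n)-F(\varphi(\gamma)-n+1)$ over all $n$ with
$\gamma_n=\gamma$. Hence
\[
F(-S(t))\Big|_T^{T+H}=\int_If(-S(t))\varphi'(t)\,dt
-\sum_{T<\gamma_n\le T+H}\int_0^1f(\varphi(\gamma_n)-n+\tau)\,d\tau.
\]
The number $\varphi(\gamma_n)-n+\tau$ lies between $-S(\gamma_n)$ and
$-S(\gamma_n-0)$, so it is $O(\ell)$ for all $n\le2N$. The last sum
is over $N+S(T)<n\le N+M+S(T+H)$, which differs from $N<n\le N+M$ by
$O(\ell)$ indices. Finally, $\varphi'(t)=(M/H)(1+O(H/T))$ on $I$.
Dividing by $M$ gives the assertion, since $\ell/M+H/T\ll N^{-1/4}$.

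\head{\S2. A Sum over the Zeros}

The next two lemmas are the results on $\zeta(s)$ that we quote. For
a function $g\colon[0,\infty)\to[0,1]$ of class $C^1$ that vanishes
on $[1,\infty)$, and for $z=x+iy$, put
\begin{gather*}
K(z)=\frac1\pi\int_0^1g(u)\cos(uz)\,du,\qquad K_y(x)=\RRe K(x+iy),\\
D_\lambda(t)=\frac1{\pi\lambda}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,
g\Bigl(\frac{\ln n}{\lambda}\Bigr)\cos(t\ln n).
\end{gather*}

\st{Lemma 2.} \emph{If $K(z)\ll e^{|y|}(1+x^2)^{-1}$, then for
$\lambda>0$ and real $t$,}
\begin{equation}
\sum_\rho K_{\lambda\delta}(\lambda(t-\gamma))=2K_{\lambda/2}(\lambda t)
+\frac1{\pi\lambda}\int_{-\infty}^{\infty}
K(x)\vth'\Bigl(t+\frac x\lambda\Bigr)dx-D_\lambda(t).\label{ef}
\end{equation}

This is the real part of the Guinand--Weil explicit formula
\cite[Theorem 12.13]{MV} for the test function
$z\mapsto K(\lambda(t-z))$.

\st{Lemma 3.} \emph{There is $b=b(\vep)>0$ such that, for
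$U\ge U_0(\vep)$ and all $x\ge0$, the number of zeros with $\delta>x$
and $U<\gamma\le U+U^{27/82+\vep}$ is $O(U^{27/82+\vep-bx}\ln U)$.}

\medskip
This is A.~A.~Karatsuba's density theorem \cite{Ka}; see also
\cite{KK}. It concerns only zeros off the critical line, and it is
the source of the exponent $27/82$, here as in \cite{K}. We fix
$c=\min(0.01,\frac14b(\vep/2))$ and put $\kappa=c\ell$.

\st{Definition 3.} For $\lambda\ge1$ and $a\ge0$, let
\[
Z_{\lambda,a}(t)=\sum_\rho\frac{e^{a|\delta|}}{1+\lambda^2(t-\gamma)^2}.
\]

We have
\begin{equation}
Z_{\lambda,a}(t)\ll e^{a/2}\ell\quad(t\in I),\qquad
\av{Z_{\lambda,\kappa}}\ll\kappa/\lambda.\label{first}
\end{equation}
The first bound follows by counting zeros in unit intervals. For the
second, cover $(T-H,T+2H]$ by intervals of Lemma 3, with $\vep/2$ in
place of $\vep$. By the symmetry $\delta\mapsto-\delta$, there are
$O(H\ell e^{-2\kappa x})$ zeros with ordinate in this range and
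$|\delta|>x$. Thus $\sum e^{\kappa|\delta|}\ll H\ell$ over the range,
and these zeros contribute $O(H\ell/\lambda)$ to
$\int_IZ_{\lambda,\kappa}$. The other zeros contribute
$O(e^{\kappa/2}\ell\lambda^{-2}H^{-1})=O(1/\lambda)$ at each point
of $I$.

\st{Lemma 4.} \emph{Let $F(t)=\RRe\sum a_nn^{-it}$, where $n$ runs
over the prime powers up to $e^\lambda$ and $|a_n|\le1$. Let
$\widetilde F$ be obtained by replacing the numbers $p^{-it}$ by
independent variables uniformly distributed on the unit circle. Put
$b_p=\sum_j|a_{p^j}|$. Then for integers $1\le r\le\kappa/\lambda$,}
\[
\av{F^r}=\E\widetilde F^r+O(N^{-1/4}),\qquad\text{\emph{and}}\qquad
\E\widetilde F^r\le\Bigl(r\sum_pb_p^2\Bigr)^{r/2}
\quad\text{\emph{if $r$ is even.}}
\]

\pf The function $F^r$ is a linear combination of terms $(q/q')^{it}$
with positive integers $q,q'\le e^\kappa$, and the moduli of the
coefficients have sum at most $e^\kappa$. The terms with $q=q'$ give
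$\E\widetilde F^r$. In the others $|\ln(q/q')|\ge e^{-\kappa}$, so
they contribute $O(e^{2\kappa}/H)=O(N^{-1/4})$.

Next, $\widetilde F=\sum_pX_p$ with independent $X_p$ of mean zero
and $|X_p|\le b_p$. For even $r$ and real $x$, convexity and the
binomial theorem give
\[
\E(x+X_p)^r\le\tfrac12(x+b_p)^r+\tfrac12(x-b_p)^r\le\E(x+b_pG)^r.
\]
Replacing the $X_p$ one at a time by independent Gaussian variables
and using $\E G^r\le r^{r/2}$, we obtain the second assertion, which
is Khintchine's inequality.

\medskip
For $F=D_\lambda$ with $\lambda\ge1$ we have
$\sum b_p^2\ll\lambda^{-2}\sum_{p\le e^\lambda}(\ln p)^2/p\ll1$.
Therefore
\begin{equation}
\|D_\lambda\|_r\ll\sqrt r\qquad(r\text{ even},\ 2\le r\le\kappa/\lambda).
\label{D}
\end{equation}

From now on, $m$ is an integer and
\[
1\le m\le2\sqrt L,\qquad\lambda=\frac{\kappa}{2m}.
\]
All estimates are uniform in $m$. The following one is the main step
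of the proof.

\st{Lemma 5.} $\|Z_{\lambda,\lambda}\|_m\ll m$.

\pf Take $g(u)=(1-u)^2$ on $[0,1]$, so that
\[
K(z)=\frac{2(z-\sin z)}{\pi z^3}.
\]
On the real axis $K(x)\gg(1+x^2)^{-1}$, and everywhere
$|K(z)|+|K'(z)|\ll e^{|y|}(1+x^2)^{-1}$. Hence there is an absolute
constant $0<\eta<1$ such that $K_y(x)\ge\frac12K(x)$ for
$|y|\le\eta$. If $|y|>\eta$ and $v\ge1$, then
$e^{|y|}\le e^{\eta-\eta v}e^{v|y|}$. Thus, for all real $x,y$ and
all $v\ge1$,
\[
\frac1{1+x^2}\le C_1K_y(x)+C_2e^{-\eta v}\,\frac{e^{v|y|}}{1+x^2}.
\]

Let $v$ be an even integer with $2m\le v\le\kappa$, and let
$\mu=\kappa/v$, so that $1\le\mu\le\lambda$. Put $x=\mu(t-\gamma)$,
$y=\mu\delta$, and sum over the zeros by (\ref{ef}) with $\mu$ in
place of $\lambda$. For $t\in I$ the first two terms on the right of
(\ref{ef}) are $O(\ell/\mu)=O(v)$. We obtain
\[
Z_{\lambda,0}\le Z_{\mu,0}\le
C_3\bigl(v+|D_\mu|+e^{-\eta v}Z_{\mu,\kappa}\bigr).
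\]
By (\ref{D}) and (\ref{first}), $\|D_\mu\|_v\ll\sqrt v$ and
$\av{Z_{\mu,\kappa}}\ll v$. Markov's inequality now gives
\[
H^{-1}\operatorname{mes}\{t\in I: Z_{\lambda,0}(t)>3C_3v\}
\ll(C/\sqrt v)^v+e^{-\eta v}\ll e^{-\eta v}.
\]
If $C_3$ is taken large enough, this set is empty for $v>\kappa$, by
(\ref{first}). So the bound holds for every even $v\ge2m$, and
summation over $v$ yields $\|Z_{\lambda,0}\|_{2m}\ll m$.

Since $2m\lambda=\kappa$, H\"older's inequality for the sum over
zeros gives
$Z_{\lambda,\lambda}^{2m}\le Z_{\lambda,0}^{2m-1}Z_{\lambda,\kappa}$.
By Cauchy's inequality and (\ref{first}),
\[
\av{Z_{\lambda,\lambda}^m}^2\le
\av{Z_{\lambda,0}^{2m-1}}\av{Z_{\lambda,\kappa}}\le(C_4m)^{2m},
\]
as required.

\head{\S3. The Moments of $S(t)$}

Now fix an infinitely differentiable $g$ with $0\le g\le1$, equal to
$1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
P(t)=-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\,\ln n}\,
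g\Bigl(\frac{\ln n}\lambda\Bigr)\sin(t\ln n),
\qquad\text{so that}\quad P'=-\lambda D_\lambda.
\]

\st{Lemma 6.} \emph{There is an absolutely continuous function $Q$ on
$I$ such that, away from the ordinates,}
\[
S=P+Q'+O(\lambda^{-2}),\qquad|Q'|+\lambda|Q|\ll Z_{\lambda,\lambda}.
\]

\pf Four integrations by parts give $K(z)\ll e^{|y|}(1+|x|)^{-4}$.
The function $K_y(x)=\pi^{-1}\int_0^1g(u)\cosh(uy)\cos(ux)\,du$ is
even, and by Fourier inversion its integral over the real line is
$g(0)=1$. Put
\[
\psi_y(x)=\tfrac12\sgn x-\int_0^xK_y(u)\,du,\qquad
\Psi_y(x)=\int_{-\infty}^x\psi_y(u)\,du.
\]
Then $\psi_y(x)\ll e^{|y|}(1+|x|)^{-3}$. As $\psi_y$ is odd, $\Psi_y$
is even, and so $\Psi_y(x)\ll e^{|y|}(1+|x|)^{-2}$. Hence the stated
bounds hold for
\[
Q(t)=\frac1\lambda\sum_\rho\Psi_{\lambda\delta}(\lambda(t-\gamma)),
\qquad Q'(t)=\sum_\rho\psi_{\lambda\delta}(\lambda(t-\gamma)).
\]

Multiply (\ref{ef}) by $\lambda$ and integrate from $0$ to $t$. On
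the left, a zero $\rho$ contributes
\[
\tfrac12\bigl(\sgn(t-\gamma)+\sgn\gamma\bigr)
-\psi_{\lambda\delta}(\lambda(t-\gamma))
-\psi_{\lambda\delta}(\lambda\gamma).
\]
The last terms cancel for conjugate zeros, so the left side is
$N(t)-Q'(t)$. The right side is
\[
1-2\psi_{\lambda/2}(\lambda t)+\frac1\pi\int_{-\infty}^\infty K(x)
\Bigl(\vth\Bigl(t+\frac x\lambda\Bigr)-\vth\Bigl(\frac x\lambda\Bigr)\Bigr)dx
+P(t).
\]
Here $\psi_{\lambda/2}(\lambda t)\ll e^{\lambda/2}T^{-3}\ll\lambda^{-2}$.
Since $K$ is even, $\vth$ is odd and $\vth''$ is bounded, Taylor's
formula shows that the integral is $\vth(t)+O(\lambda^{-2})$. The
right side is therefore $\varphi(t)+P(t)+O(\lambda^{-2})$, which
proves the lemma.

\medskip
Put $w=\frac12\sqrt{mL}$. For $F=P$ in Lemma 4 we have
$b_p\le\pi^{-1}p^{-1/2}+O(p^{-1})$, whence
$\sum b_p^2\le L/\pi^2+O(1)$. Since $\sqrt2/\pi<\frac12$ and
$m=o(w)$, Lemmas 4--6 give, for large $N$,
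\begin{equation}
\|S-P\|_m\ll m,\qquad\|P\|_{2m}+\|S-P\|_m+2\le w,\qquad
\E\widetilde P^{2m}\le w^{2m}.\label{norm}
\end{equation}
Moreover, the independent summands $X_p\ll p^{-1/2}$ of
$\widetilde P$ have mean zero and total variance
\[
\frac1{2\pi^2}\sum_p\frac1p\,g^2\Bigl(\frac{\ln p}\lambda\Bigr)+O(1)
=\frac{\ln\lambda}{2\pi^2}+O(1)=\sigma^2+O(m).
\]
For small complex $z$ we have
$\E e^{zX_p}=\exp\bigl(\frac12z^2\E X_p^2+O(|z|^3p^{-3/2})\bigr)$.
Multiplying over $p$ and using $m^2\ll\sigma^2$, we get
\begin{equation}
\E e^{z\widetilde P}=e^{\sigma^2z^2/2}\bigl(1+O(m|z|^2)\bigr)
\qquad(|z|\le\sqrt m/\sigma).\label{mgf}
\end{equation}

\st{Lemma 7.} $\av{S^m}=\sigma^m\E G^m+O\bigl((mL)^{m/2-1}\bigr)$.

\pf By Taylor's formula, H\"older's inequality and (\ref{norm}),
\[
\av{S^m}=\av{P^m}+m\av{P^{m-1}(S-P)}+O(m^4w^{m-2}).
\]
Replacing $S-P$ by $Q'$ costs $O(m\lambda^{-2}w^{m-1})=O(w^{m-2})$.
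Now integrate by parts. The boundary terms are $O(N^{-1/4})$, since
$|P|\le e^\lambda$ and, by (\ref{first}), $Q\ll e^{\lambda/2}\ell$.
Also $\|P'\|_m\ll\lambda\sqrt m$ by (\ref{D}) with $r=2m$, and
$\|Q\|_m\ll m/\lambda$ by Lemmas 5 and 6. Thus
\[
\av{P^{m-1}Q'}\ll N^{-1/4}+(m-1)w^{m-2}\|P'\|_m\|Q\|_m\ll m^3w^{m-2}.
\]
Together with Lemma 4, this gives
$\av{S^m}=\E\widetilde P^m+O(m^4w^{m-2})$.

Finally, apply Cauchy's coefficient estimate to (\ref{mgf}) on the
circle $|z|=\sqrt m/\sigma$. As $m!\le m^m$ and
$\sigma\sqrt{em}\le w$,
\[
\E\widetilde P^m-\sigma^m\E G^m\ll
m!\Bigl(\frac\sigma{\sqrt m}\Bigr)^me^{m/2}\,\frac{m^2}L\ll m^3w^{m-2}.
\]
It remains to note that
$m^4w^{m-2}=m^42^{2-m}(mL)^{m/2-1}\ll(mL)^{m/2-1}$.

\head{\S4. Selberg's Formulae and the Distribution of $\Delta_n$}

\textbf{Theorem 1.} \emph{For $N\ge N_0(\vep)$ and every integer
$1\le m\le2\sqrt L$,}
\[
\frac1M\sum_{N<n\le N+M}\Delta_n^m=\sigma^m\E G^m+2\theta(mL)^{(m-1)/2}.
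\]
\emph{In particular, \textup{(\ref{even})} and \textup{(\ref{odd})}
hold for $1\le k\le\sqrt L$ with $A_k=2\cdot80^k$ and
$B_k=2(2k)^{k-1}$.}

\pf Apply Lemma 1 to $x^m$ and to $|x|^m$. Both error terms are
$O(N^{-1/5})$, because $(C\ell)^m=N^{o(1)}$. By Lemma 7, the symmetry
of $G$ and (\ref{norm}),
\[
\E Y^m=\sigma^m\E G^m+O\bigl((mL)^{m/2-1}\bigr),\qquad
\bigl(\E(|Y|+1)^m\bigr)^{1/m}\le\|S\|_m+2\le w.
\]
For large $N$ the $O$-term is at most $(mL)^{(m-1)/2}$ in modulus.
Since $|Y-\Delta_n|\le1$, we also have
\[
|\E\Delta_n^m-\E Y^m|\le m\,\E(|Y|+1)^{m-1}\le mw^{m-1}\le(mL)^{(m-1)/2}.
\]
This proves the first assertion. For $m=2k-1$ the main term vanishes,
and we get (\ref{odd}). For $m=2k$ the main term is
\[
\frac{(2k)!}{k!}\,\frac{L^k}{(2\pi)^{2k}}\ge\Bigl(\frac{kL}{4\pi^2}\Bigr)^k,
\]
so the relative error is at most $2(8\pi^2)^kL^{-1/2}$. As
$8\pi^2<80$, we get (\ref{even}).

\st{Remark.} Selberg's formulae for the range $n\le N$ and fixed $k$
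follow by cutting $(\sqrt N,N]$ into intervals of the above type. On
them $\ln\ln n=L+O(1)$, and for the $O(\sqrt N)$ indices left over
$\Delta_n\ll\ell$.

\st{Theorem 2.} \emph{Uniformly in real $x$, the number of
$n\in(N,N+M]$ with $\Delta_n\le\sigma x$ is}
\[
M\Bigl(\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\,du+O(L^{-1/8})\Bigr).
\]

\pf Take $m=[L^{1/4}]$ and a real $\xi$ with $|\xi|\le\sqrt m/8$. We
claim that neighbouring terms in the list
\[
\E e^{i\xi\Delta_n/\sigma},\quad\E e^{i\xi Y/\sigma},\quad
\av{e^{-i\xi S/\sigma}},\quad\av{e^{-i\xi P/\sigma}},\quad
\E e^{-i\xi\widetilde P/\sigma},\quad e^{-\xi^2/2}
\]
differ by $O(m|\xi|/\sigma)$. For the first three pairs this follows
in turn from $|Y-\Delta_n|\le1$, from Lemma 1 with
$f(x)=e^{i\xi x/\sigma}-1$, and from (\ref{norm}). For the last pair
it follows from (\ref{mgf}). For the fourth pair, expand both
exponentials up to degree $2m-1$. By Lemma 4 the means of the two
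polynomials differ by $O(|\xi|/\sigma)$. By (\ref{norm}) the mean of
each remainder has modulus at most
\[
\frac{(|\xi|w/\sigma)^{2m}}{(2m)!}\le
\Bigl(\frac{4|\xi|}{\sqrt m}\Bigr)^{2m}\ll4^{-m}|\xi|\ll\frac{|\xi|}\sigma.
\]
This proves the claim. By Esseen's inequality
\cite[Ch.~XVI, \S3]{Fe}, the distribution functions of
$\Delta_n/\sigma$ and $G$ differ by
\[
\ll\int_0^{\sqrt m/8}\bigl|\E e^{i\xi\Delta_n/\sigma}-e^{-\xi^2/2}\bigr|
\frac{d\xi}\xi+\frac1{\sqrt m}
\ll\frac{m^{3/2}}\sigma+\frac1{\sqrt m}\ll L^{-1/8}.
\]

The error term in \cite[Theorem 3]{K} is of order $(\ln L)^{-1/2}$,
so Theorem 2 contains that result. Since the Gaussian density is
bounded and decays rapidly, we obtain Selberg's conjecture.

\st{Corollary 1.} \emph{Let $\Phi>0$ increase to infinity. Then}
\[
\frac{\sqrt{\ln\ln n}}{\Phi(n)}<|\Delta_n|<\Phi(n)\sqrt{\ln\ln n}
\]
\emph{for all but $O\bigl(M/\Phi(N)+ML^{-1/8}\bigr)$ integers
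$n\in(N,N+M]$.}

\medskip
The last statement contains \cite[Theorem 6]{K}.

\st{Corollary 2.} \emph{Uniformly for $0<a\le\ln L/(50\ln\ln L)$,}
\[
\sum_{N<n\le N+M}|\Delta_n|^a=\pi^{-a-1/2}\,
\Gamma\Bigl(\frac{a+1}2\Bigr)ML^{a/2}\bigl(1+O(L^{-1/10})\bigr).
\]

\pf The main term equals $M\sigma^a\E|G|^a$, and $\E|G|^a\gg1$. Put
$X=\Delta_n/\sigma$ and $U=\ln L$, so that $U^a\le L^{1/50}$.
Integrating the estimate of Theorem 2, we find that the means of
$\min(|X|,U)^a$ and $\min(|G|,U)^a$ differ by
$O(U^aL^{-1/8})=O(L^{-1/10})$. With $r=2[U]$, Theorem 1 shows that
removing the truncation changes these means by at most
\[
U^{a-r}(\E X^r+\E G^r)\le U^{a-r}(Cr)^{r/2}\ll U^aL^{-1}.
\]
Hence $\E|X|^a=\E|G|^a+O(L^{-1/10})$, as required.

\end{document}
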